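\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sS}{\mathbb{S}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\SE}{\mathcal{E}}
\newcommand{\SG}{\mathcal{G}}
\newcommand{\SL}{\mathcal{L}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\SSi}{SS^{\infty}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title{Non--loose Legendrians can have a loose sum}
\author{Claude}
\date{Autonomous unpublished manuscript}


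\begin{abstract}
For every $n\geq5$ there are two non--loose Legendrian spheres in standard contact $\R^{2n+1}$ whose connected sum is loose. In the same dimensions, cancellation and unique prime factorization fail for non--loose Legendrians.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Lambda$ be a closed connected Legendrian submanifold of $(\R^{2n+1},\ker(dz-p\,dq))$, with $n\geq2$. It is called \emph{loose} if it contains a certain local model, the product of a stabilized arc with a large disk. Murphy \cite{Mu} proved that loose Legendrians are classified by their formal data. The rigid part of Legendrian knot theory in higher dimensions therefore concerns the non--loose ones. Two oriented Legendrians $\Lambda,\Lambda'$ have a connected sum $\Lambda\#\Lambda'$, which is loose as soon as one summand is. This article is about the converse: if $\Lambda\#\Lambda'$ is loose, must $\Lambda$ or $\Lambda'$ be loose? To our knowledge the answer was not known for any $n\geq2$.\\

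\noindent For knots in $\R^3$ the connected sum is well understood. Etnyre and Honda \cite{EH} showed that a Legendrian knot splits along its topological prime factors, uniquely up to permuting factors and shifting stabilizations between them. Consequently, if a sum destabilizes then so does a summand. In overtwisted $3$--manifolds a sum of non--loose knots can be loose, see \cite{Ca}. There, however, looseness is a property of the complement, and the ambient contact structure changes under the sum.\\

\noindent Much less is known for $n\geq2$. The connected sum was introduced by Ekholm, Etnyre and Sullivan \cite{EES}, who asked for a better understanding of it, and Dimitroglou Rizell \cite{DR} proved that it is well defined. It preserves the existence of exact fillings and of augmentations over a fixed field, see \cite{DG}. Hence the usual non--loose examples have non--loose sums. Recently Rutherford and Sullivan \cite[Question 8.4]{RS} observed that loose surfaces have no well defined prime factorization, and asked whether the non--loose ones do.\\

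\noindent The loophole that we exploit is that two Legendrians may be rigid over different fields. Dependence on the characteristic appears in the work of Abouzaid and Seidel \cite{AS} and of Lazarev and Sylvan \cite{LS}, which is the closest to ours. They use Moore spaces to \emph{invert} a set of primes, so their examples remain non--trivial over the rationals. We use a Moore space in the opposite way, to impose a relation $m=0$. The relations $2=0$ and $3=0$ are incompatible, and the main point is to turn this algebraic fact into a Legendrian isotopy. There are three ingredients:

\begin{itemize}
\item[-] A Legendrian plane with a two--sheeted homogeneous front. It is a higher dimensional version of the $D_4^-$ front used for Legendrian weaves \cite{CZ}.
\item[-] Handle slides of smooth $2$--handles, which carry out the Euclidean algorithm on the locus where the two sheets cross.
\item[-] The microlocal theory of sheaves \cite{KS,GKS}, used to obstruct stabilizations as in \cite{STZ}.
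\end{itemize}

\noindent We write $\cong$ for Legendrian isotopy of oriented submanifolds. Our main theorem is the following.

\begin{theorem}\label{main}
Let $n\geq5$. There are oriented Legendrian spheres $\Lambda_1,\Lambda_2,\Lambda_3,\ldots$ in $\R^{2n+1}$ with the following property. If $m_1,\ldots,m_r$ are positive integers with greatest common divisor $d$, then
$$\Lambda_{m_1}\#\cdots\#\Lambda_{m_r}\cong\underbrace{\Lambda_d\#\cdots\#\Lambda_d}_{r},$$
and this Legendrian is loose if and only if $d=1$.
\end{theorem}

\noindent Thus $\Lambda_2$ and $\Lambda_3$ are non--loose and $\Lambda_2\#\Lambda_3$ is loose. Any two of $\Lambda_6,\Lambda_{10},\Lambda_{15}$ have a non--loose sum, while the sum of all three is loose. The non--loose sphere $\Lambda_2\#\Lambda_2$ has infinitely many different summands, so the higher dimensional form of the question of Rutherford and Sullivan on non--loose Legendrians has a negative answer.

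\begin{remark}
The hypothesis $n\geq5$ is used to embed the Moore spaces in parallel hyperplanes. The cases $n=2,3,4$ are not decided here. In particular we do not answer the question of \cite{RS} for surfaces.
\end{remark}

\noindent The article is organized as follows:

\begin{itemize}
\item[-] Section \ref{sec:prelim} describes connected sums in terms of long knots, and looseness in terms of fronts.
\item[-] Section \ref{sec:model} defines $\Lambda_m$. One sheet of the model is pushed through the other along a $2$--disk whose boundary winds $m$ times around the crossing locus.
\item[-] Section \ref{sec:slides} identifies the connected sum with a stack of such disks, and slides one disk over another.
\item[-] Section \ref{sec:one} shows that a disk of degree one produces a loose chart.
\item[-] Section \ref{sec:sheaves} constructs a sheaf over $\F_\ell$ whenever the prime $\ell$ divides all the degrees, and deduces non--looseness.
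\item[-] Section \ref{sec:end} concludes Theorem \ref{main} and draws the consequences for factorization.
\end{itemize}

\section{Preliminaries.}\label{sec:prelim}

\subsection{Notation.}
We regard $\R^{2n+1}$ as $J^1\R^n$, with coordinates $(q,p,z)$ and front projection $\Pi(q,p,z)=(q,z)$. The $1$--jet of a function $h$ is denoted $j^1h$. Contact maps preserve the coorientation. By a \emph{change of front coordinates} we mean a local diffeomorphism $(q,z)\mapsto(a(q),b(q,z))$ with $\partial_zb>0$. It lifts to a contactomorphism. The standard unknot $U$ is the Legendrian sphere with front $z=\pm(1-|q|^2)^{3/2}$.

\subsection{Connected sums.}\label{ssec:sums}
Let $L_0=\{p=0,\,z=0\}$ and $\lambda_s(q,p,z)=(sq,sp,s^2z)$. A \emph{chart} for a connected oriented Legendrian $\Lambda$ is a contact embedding $\psi:B\to\R^{2n+1}$ of a ball centered at the origin such that $\psi^{-1}(\Lambda)=B\cap L_0$ as oriented manifolds.

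Any two charts are isotopic through charts after shrinking the ball. Indeed, a contact isotopy preserving $\Lambda$ makes their centers agree. Then, as $s\to0$, the maps $\lambda_s^{-1}\psi_1^{-1}\psi_0\lambda_s$ converge to the contact lift of a conformally symplectic linear map preserving the oriented plane $\{p=0\}$. These linear maps form a connected group.

A \emph{long knot} is a Legendrian plane $\SL$ that agrees with $L_0$ outside a compact set. We shrink the knotted part into $B$ using $\lambda_s$, and define $\Lambda\#\SL$ by replacing $\psi(B\cap L_0)$ with $\psi(B\cap\SL)$. By the previous paragraph, the isotopy class of $\Lambda\#\SL$ only depends on that of $\Lambda$ and on the compactly supported isotopy class of $\SL$. Several long knots can be tied in disjoint charts, so their order is irrelevant.

The \emph{closure} of $\SL$ is $\overline{\SL}=U\#\SL$. The operation above agrees with the cusp connected sum of \cite{EES}, which is well defined on oriented isotopy classes \cite[Prop. 4.9]{DR}. To see this, perform the cusp sum away from the chart in $U$. It gives
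\begin{equation}\label{eq:closure}
\Lambda\#\overline{\SL}\cong(\Lambda\#U)\#\SL\cong\Lambda\#\SL.
\end{equation}

\subsection{Loose Legendrians.}
A loose chart is the product of a stabilized Legendrian arc in a $3$--dimensional Darboux box with the zero section of $\{|q|,|p|\leq R\}\subset T^*\R^{n-1}$, where $R$ is large enough in terms of the arc. See \cite{Mu} and \cite[Section 7.7]{CE}. A cusp followed by a crossing of its two branches is the front of a stabilized arc.

\begin{definition}\label{def:fish}
A Legendrian $\Lambda$ has a fish if, after a change of front coordinates, there is a box $(-Y_1,Y_1)\times D\times(-2c,2c)\ni(Y,b,z)$, with $D$ an open $(n-1)$--disk, over which $\Lambda$ is exactly the lift of the front $\{Y\geq0,\ z=\pm h(Y,b)\}$, where:
\begin{itemize}
\item[-] $|h|<c/2$, the function $h$ is smooth for $Y>0$, and $h=\frac23Y^{3/2}$ near $Y=0$.
\item[-] $h$ vanishes transversally along a graph $Y=Y_0(b)\in(0,Y_1)$. It is positive for $0<Y<Y_0(b)$ and negative for $Y>Y_0(b)$.
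\end{itemize}
\end{definition}

\begin{lemma}\label{lem:fish}
A connected Legendrian with a fish is loose. A closed loose Legendrian is isotopic to one with a fish.
\end{lemma}

\begin{proof}
The sheets $j^1h$ and $j^1(-h)$ are disjoint precisely when $0$ is a regular value of $h$. We may therefore isotope the zero set of $h$, and interpolate between functions with the same signs, until $h$ is independent of $b$ over a smaller box that still contains the cusp and the crossing. Over that box $\Lambda$ is the product of a stabilized arc with the zero section of $T^*D'$, for a disk $D'\subset D$. The momenta are unbounded, so after a linear symplectic rescaling $T^*D'$ contains $\{|q|,|p|\leq R\}$ for any $R$. This gives a loose chart.

Conversely, let $\Lambda$ be closed and loose, with generic front. Near a point of a cusp edge that meets no other sheet, push the two branches through each other over a domain $N\cong\sS^1\times\D^{n-1}$. The result has a fish, along a segment going from the cusp edge into $N$, so it is loose. Since $\chi(N)=0$, it is formally isotopic to $\Lambda$, see \cite[Chapter 7]{CE}. Formally isotopic loose Legendrians are Legendrian isotopic \cite[Theorem 1.2]{Mu}.
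\end{proof}

\noindent Note that if a long knot $\SL$ has a loose chart then so does every $\Lambda\#\SL$, because the loose chart can be shrunk into $B$ as well.

\section{The model.}\label{sec:model}

From now on $n\geq5$. Write $q=(x,y,w)\in\R^2\times\R\times\R^{n-3}$ and $p=(v,t,p_w)$.

\subsection{A homogeneous plane.}
Let $S(p)=\frac13t^3-t|v|^2$ and
$$L=\{x=-2tv,\quad y=t^2-|v|^2,\quad p_w=0,\quad z=2S(p)\}.$$
Since $p\cdot\nabla S=3S$, the map $(q,p,z)\mapsto(q-\nabla S(p),p,z-2S(p))$ preserves the contact form. It takes $L$ to the linear Legendrian plane $\{x=0,\,y=0,\,p_w=0,\,z=0\}$. Composing with the Legendre transformation in $(x,y)$ we identify the pair $(\R^{2n+1},L)$ with $(\R^{2n+1},L_0)$, fixing the origin. We use this identification to orient $L$, and to treat Legendrian planes that agree with $L$ outside a compact set as long knots. The plane $L$ is invariant under the contact dilations
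$$\sigma_s(q,p,z)=(s^2q,sp,s^3z),\qquad s>0.$$

\noindent Set $\rho=\sqrt{|x|^2+y^2}$. On $L$ we have $\rho=t^2+|v|^2$. Hence $\Pi|_L$ is proper, and the origin is the only point of $L$ over the origin. Over the half--space $H=\{y>0\}\subset\R^n$ we can solve for $t=\pm\sqrt{(\rho+y)/2}$. There $L$ consists of the two sheets $j^1f$ and $j^1(-f)$, where
$$f=\frac23\sqrt{\frac{\rho+y}{2}}\,(2y-\rho).$$
We record that
\begin{equation}\label{eq:f}
f(0,y,w)=\tfrac23y^{3/2},\qquad \partial_xf=-\frac{x}{\sqrt{2(\rho+y)}},\qquad|\partial_xf|^2=\frac{\rho-y}{2}.
\end{equation}
The region $P=\{f\geq0\}\subset H$ is the wedge $|x|\leq\sqrt3\,y$. With the coordinate $u=x/(\sqrt3\,y)$ and the splitting $\R^{n-3}=\C\times\R^{n-5}$, it reads
$$P=\D^2\times\R^+\times\C\times\R^{n-5}.$$
The two sheets of the front cross over $\partial P=\{|u|=1\}$.

\subsection{Changing the crossing locus.}
A smooth function $g$ on $H$ is \emph{admissible} if $0$ is a regular value of $g$ and $g=f$ outside a compact subset of $H$. Replacing the sheets $j^1(\pm f)$ of $L$ with $j^1(\pm g)$ we obtain an embedded Legendrian $L_g$ diffeomorphic to $L$. It is a long knot.

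\begin{lemma}\label{lem:signs}
Let $g_0,g_1$ be admissible, and suppose that a compactly supported isotopy of $H$ takes $\{g_0\leq0\}$ to $\{g_1\leq0\}$. Then $L_{g_0}$ and $L_{g_1}$ are isotopic as long knots.
\end{lemma}

\begin{proof}
If $\varphi_s$ is the isotopy, the functions $g_0\circ\varphi_s^{-1}$ are admissible. The last of them has the same signs as $g_1$, and along the common zero set the two differentials are positively proportional. So the segment joining it to $g_1$ also consists of admissible functions.
\end{proof}

\subsection{Graphical disks.}

\begin{definition}
A graphical disk is a submanifold
$$K=\{(u(\zeta),y(\zeta),\zeta,0):\zeta\in\Delta\}\subset P,$$
where $\Delta\subset\C$ is a smooth closed disk, $y:\Delta\to\R^+$ is smooth, and $u:\Delta\to\D^2$ is a smooth map transverse to $\sS^1$ with $u^{-1}(\sS^1)=\partial\Delta$. The degree of $K$ is the degree of $u:\partial\Delta\to\sS^1$.
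\end{definition}

\noindent For instance, $u(\zeta)=\zeta^m$ on the unit disk has degree $m\geq1$.

\begin{lemma}\label{lem:disks}
Two graphical disks of the same degree in a slab $\{y_0<y<y_1\}$ are isotopic through graphical disks in that slab.
\end{lemma}

\begin{proof}
An isotopy of $\C$ makes the two domains equal. The boundary values of the two maps $u$ then differ by a factor $e^{i\theta}$, with $\theta$ a real function. Extend $\theta$ to $\Delta$ and multiply by $e^{is\theta}$ to make the boundary values equal. For fixed boundary values of $u$, the conditions on $(u,y)$ are convex.
\end{proof}

\noindent A \emph{stack} is a family $\bK=(K_1,\ldots,K_r)$ of graphical disks with $\max y|_{K_i}<\min y|_{K_{i+1}}$ for all $i<r$. Choose thin closed tubular neighborhoods $\nu(K_i)\subset P$, and let
$$N(\bK)=\{f\leq0\}\cup\nu(K_1)\cup\cdots\cup\nu(K_r)\subset H,$$
with its corners rounded. This domain is obtained from $\{f\leq0\}\simeq\sS^1$ by attaching $2$--handles. For a single disk of degree $m$ it has the homotopy type of the Moore space $\sS^1\cup_m\D^2$.

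Let $g$ be an admissible function with $\{g\leq0\}=N(\bK)$. It can be chosen equal to $f$ outside any given neighborhood of the handles. We write $L(\bK)=L_g$. By Lemmas \ref{lem:signs} and \ref{lem:disks}, the long knot of a single disk only depends on its degree.

\begin{definition}
For $m\geq1$, let $L_m$ be the long knot $L(K)$ of a graphical disk $K$ of degree $m$. Let $\Lambda_m=\overline{L}_m$ be its closure.
\end{definition}

\noindent The Legendrian $\Lambda_m$ is diffeomorphic to $\sS^n$, since the replacement of $j^1(\pm f)$ with $j^1(\pm g)$ does not alter the underlying manifold.

\section{Stacks and slides.}\label{sec:slides}

The goal of this section is one step of the Euclidean algorithm.

\begin{theorem}\label{thm:slide}
For every connected oriented Legendrian $\Lambda$ and all $a,b\geq1$,
$$\Lambda\#L_a\#L_b\cong\Lambda\#L_{a+b}\#L_b.$$
\end{theorem}

\noindent We first use the homogeneity of $L$ to place all the summands in a single copy of the model.

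\begin{proposition}\label{prop:stack}
If $\bK$ is a stack with positive degrees $m_1,\ldots,m_r$, then
$$\Lambda\#L(\bK)\cong\Lambda\#L_{m_1}\#\cdots\#L_{m_r}.$$
\end{proposition}

\begin{proof}
We argue by induction on $r$. Let $g'$ define $L'=L(K_2,\ldots,K_r)$ and let $g$ define $L(K_1)$. Since $L'$ agrees with $L$ near the origin, a small neighborhood $B$ of the origin is a chart for $L'$.

We have $\sigma_s(L_g)=L_{g_s}$ with $g_s(q)=s^3g(q/s^2)$. For small $s$ this long knot differs from $L$ only inside $B$, and the supports of $g_s-f$ and $g'-f$ are disjoint. Tying it in the chart $B$ yields the long knot of the function $g'+(g_s-f)$. This is $L(K_1^s,K_2,\ldots,K_r)$, where $K_1^s$ is the image of $K_1$ under $(u,y,w)\mapsto(u,s^2y,s^2w)$.

The disks $K_1^s$, for $0<s\leq1$, all lie below $K_2$. Lemma \ref{lem:signs} then gives $L(\bK)\cong L'\#L_{m_1}$, and the statement follows.
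\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:slide}.}
Choose disjoint disks $\Delta_a,\Delta_b\subset\C$. Take a graphical disk $K_a$ of degree $a$ over $\Delta_a$ at the level $y=1$, and a graphical disk $K_b$ of degree $b$ over $\Delta_b$ at the level $y=2$. The vector field $\partial_y$ is normal to $K_b$. We can thus choose $\nu(K_b)\subset\{|y-2|\leq\varepsilon\}$ so that its boundary contains the parallel copy $K_b'$ of $K_b$ at the level $2-\varepsilon$. Let $P'$ be the closure of $P\setminus\nu(K_b)$.

Join $\Delta_a$ to $\Delta_b$ by a strip $R\subset\C$, so that $\Delta=\Delta_a\cup R\cup\Delta_b$ is a disk. Extend the functions $u$ and $y$ of $K_a$ and $K_b'$ over $R$. We require $u(R)\subset\sS^1$, and $1\leq y<2-\varepsilon$ on $R\setminus\Delta_b$. The graph over $R$ is a band $\beta\subset\partial P$. Then $\beta\cup K_b'$ is an embedded disk in $\partial P'$ that meets $\partial K_a$ along an arc of its boundary.

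Push this arc across $\beta\cup K_b'$. This is the usual handle slide. It is an isotopy of $K_a$ through properly embedded disks in $P'$, and it ends at the disk $K_a\cup\beta\cup K_b'$ with its interior pushed off $\partial P'$. The push--off can be made by slightly decreasing $y$ on $\Delta$ and $|u|$ on the interior of $\Delta$. After smoothing, the result is a graphical disk $K$ over $\Delta$ that lies in $\{y<2-\varepsilon\}$. Its degree is $a+b$, because $u$ mapped $R$ into $\sS^1$.

The slide extends to a compactly supported isotopy of $H$ preserving $N(K_b)$. Therefore $N(K_a,K_b)$ is isotopic to $N(K,K_b)$. Both pairs are stacks, so Lemma \ref{lem:signs} and Proposition \ref{prop:stack} conclude the proof.\hfill$\Box$

\section{Degree one.}\label{sec:one}

\begin{theorem}\label{thm:one}
The long knot $L_1$ has a loose chart.
\end{theorem}

\noindent The loose chart is not visible in the front used so far. It appears after a Legendre transformation in the variable $x$.

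\begin{proof}
Consider the graphical disks $u=\zeta/\varepsilon$, $y=1$, $|\zeta|\leq\varepsilon$. Letting $\varepsilon\to0$ isotopes them to the meridian disk $K=\D^2\times\{y=1,\,w=0\}$. We choose a convenient defining function for $N(K)$.

Let $E\subset\{1/2<y<2\}$ be a smooth convex body in $(y,w)$--space that contains $(1,0)$ in its interior and has the form $\{y_-\leq y\leq y_+\}$ over $|w|\leq1$. Take a function $\delta(y,w)\geq0$, compactly supported in $\{1/2<y<2\}$ and independent of $w$ for $|w|\leq1$, such that
$$h_0=\tfrac23y^{3/2}-\delta$$
has $0$ as a regular value on $\{y>0\}$ and $\{h_0\leq0\}=E$. Let $\chi:\R^2\to[0,1]$ have compact support, equal $1$ for $|x|\leq4$, and satisfy $|d\chi|\cdot\max\delta\leq1/2$. Set
$$g=f-\chi(x)\,\delta(y,w).$$
On the support of $\delta$ we have $g\leq f<0$ for $|x|\geq4$. By (\ref{eq:f}), the function $g$ is strictly decreasing in $|x|$ for $|x|\leq4$ and equals $h_0$ at $x=0$. So $g$ is admissible. The set $\{g\geq0\}$ is empty over the interior of $E$, is a point over each point of $\partial E$, and is a round $x$--disk over every other point. Hence $\{g\leq0\}$ is a rounding of $\{f\leq0\}\cup(\D^2\times E)$, and $L_g$ represents $L_1$.\\

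\noindent Consider the part of $L_g$ where $|v|<1/2$ and $|w|<1$. At a point with $\delta\neq0$ and $|x|\geq4$, equation (\ref{eq:f}) gives $|\partial_xf|\geq1$, so $|v|=|\partial_xg|\geq1/2$. The cut--off is therefore irrelevant in this part. It is parametrized by $(v,t,w)$ with
$$x=-2tv,\qquad y=t^2-|v|^2,\qquad z=\tfrac23t^3-2t|v|^2-\sgn(t)\,\delta(y).$$
Here $v$ is still the momentum dual to $x$, whereas $t$ is only a parameter.

Apply the contactomorphism that replaces $(x,v,z)$ with $(v,-x,z-x\cdot v)$. The new base coordinates are $(v,y,w)$ and the new height is $z'=\frac23t^3-\sgn(t)\delta(y)$. In terms of the base coordinate $Y=y+|v|^2=t^2$, the entire new front over $\{|v|<1/2,\,|w|<1\}$ is
$$z'=\pm\left(\tfrac23Y^{3/2}-\delta(Y-|v|^2)\right),\qquad Y\geq0.$$
The function in parentheses equals $\frac23Y^{3/2}$ near $Y=0$. At $v=0$ it equals $h_0(Y,w)$, which is positive up to a transverse zero at $Y=y_-$. Over a small disk in the variables $(v,w)$, and for $|Y|<Y_1$ with $Y_1$ slightly larger than $y_-$, this front is a fish. Now apply Lemma \ref{lem:fish}.
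\end{proof}

\section{Sheaves on two sheets.}\label{sec:sheaves}

This section contains the rigid half of the argument.

\begin{theorem}\label{thm:nonloose}
Suppose that a prime $\ell$ divides all the degrees of a stack $\bK$. Then $U\#L(\bK)$ is not loose.
\end{theorem}

\noindent We attach to a sheaf on two sheets a cohomology class that obstructs moving the sheets independently. The class rules out sheaves on a fish, and it vanishes over $\F_\ell$ near the disks of $\bK$.

\subsection{Microlocal facts.}
Let $\bk$ be a field. A \emph{sheaf} is an object of the bounded derived category of sheaves of $\bk$--vector spaces. For a locally closed set $Z$, we write $F_Z$ for the extension by zero of $F|_Z$. A complex of vector spaces also denotes the corresponding constant sheaf.

Identify $J^1\R^n$ with an open set of the cosphere bundle of $\R^{n+1}$, by sending $(q,p,z)$ to the ray of $dz-p\,dq$. Let $\SSi(F)$ be the set of rays in the singular support of $F$. We say that $\Lambda$ \emph{carries} $F$ if $\SSi(F)=\Lambda$. The following results are used.

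\begin{itemize}
\item[(a)] If a closed Legendrian carries a sheaf over $\bk$, then so does every isotopic Legendrian \cite[Theorem 3.7, Prop. 3.12]{GKS}.
\item[(b)] The unknot $U$ carries $\bk_Z$, where $Z=\{-(1-|q|^2)^{3/2}\leq z<(1-|q|^2)^{3/2}\}$. See \cite[Example 5.3.4]{KS}.
\item[(c)] If the singular support of $F$ annihilates the fibres of a submersion, then $F$ is locally a pull--back by it. In particular $F$ is locally constant where $\SSi(F)$ is empty \cite[Prop. 5.4.5]{KS}. If a submersion $\pi$ is proper on $\supp F$, and no ray of $\SSi(F)$ annihilates its fibres, then $R\pi_*F$ is locally constant \cite[Prop. 5.4.4]{KS}.
\item[(d)] Let $\varphi$ be a smooth function on a connected open set, and suppose that $\SSi(F)\subset j^1\varphi$ in a neighborhood of $j^1\varphi$. Then
$$\mu_\varphi(F)=\left(R\Gamma_{\{z\geq\varphi\}}F\right)|_{\{z=\varphi\}}$$
is locally constant. It vanishes if and only if $\SSi(F)\cap j^1\varphi=\emptyset$. This follows from \cite[Prop. 6.6.1]{KS}, by which $F$ is microlocally a constant sheaf on the graph of $\varphi$.
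\end{itemize}

\subsection{The obstruction.}\label{ssec:obstruction}
Let $V\subset\R^n$ be open and contractible, let $I=[-c,c]$, and let $\pi:V\times I\to V$ be the projection. Let $h:V\to(-c,c)$ have $0$ as a regular value. Consider a sheaf $F$, defined near $V\times I$, with
$$\SSi(F)=j^1h\cup j^1(-h).$$
By (d), the sheaves $\mu_{\pm h}(F)$ are non--zero constant sheaves $M_\pm$ on $V$. Define
$$\SG_\pm=R\pi_*R\Gamma_{\{z\geq\pm h\}}F,\qquad\SE_\pm=R\pi_*\left(F_{\{z>\pm h\}}\right).$$
Splitting $\{z\geq\pm h\}$ into the graph and its complement gives distinguished triangles
\begin{equation}\label{eq:triangle}
\SE_\pm\longrightarrow\SG_\pm\longrightarrow M_\pm\stackrel{e_\pm}{\longrightarrow}\SE_\pm[1].
\end{equation}
For an open set $A\subset V$, the restriction $e_\pm|_A$ is an element of $\Hom(M_\pm,R\Gamma(A;\SE_\pm)[1])$. Put $O_-=\{h>0\}$ and $O_+=\{h<0\}$, so that $O_\pm$ is the region where $\pm h$ is the lower sheet.

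\begin{lemma}\label{lem:collar}
The sheaf $\SE_\pm$ is the extension by zero of a locally constant sheaf on $O_\pm$. If the closure of $A\cap O_\pm$ in $A$ is a collar $(A\cap\{h=0\})\times[0,1)$, then $e_\pm|_A=0$.
\end{lemma}

\begin{proof}
Over $O_\pm$ the two graphs are disjoint, and a change of front coordinates makes both horizontal. By (c), $F$ is then locally a pull--back from the $z$--axis. Thus $\SE_\pm$ is locally constant on $O_\pm$.

If $q\notin O_\pm$ then $\pm h(q)=|h(q)|$, and $F$ is locally constant on $\{q\}\times(|h(q)|,c]$. By proper base change, the stalk of $\SE_\pm$ at $q$ is the cohomology of a closed interval relative to one endpoint. It vanishes.

It follows that $R\Gamma(A;\SE_\pm)$ is the cohomology, with locally constant coefficients, of the closure of $A\cap O_\pm$ relative to $A\cap\{h=0\}$. For a collar this is zero.
\end{proof}

\noindent The next statement is well known, see \cite{STZ} for knots. We include the short proof in the present notation.

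\begin{proposition}\label{prop:nosheaf}
A closed loose Legendrian carries no sheaf.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:fish} and (a), we may assume that the Legendrian has a fish. Suppose that it carries $F$. With the notation of Definition \ref{def:fish}, take $V=(0,Y_1)\times D$. The closure of $O_-$ in $V$ is the collar $\{0<Y\leq Y_0(b)\}$. Hence $e_-=0$.

Consider the sheaf $T=R\pi_*R\Gamma_{\{z\geq-3c/4\}}F$ on the larger base $(-Y_1,Y_1)\times D$. It is locally constant by (c). It vanishes for $Y<0$, where the front is empty, so $T=0$. Over $O_-$ the sheaf $F$ is locally constant on $\{-c\leq z<-h\}$, and thus $\SG_-\cong T=0$ there. By (\ref{eq:triangle}), $e_-$ is an isomorphism over $O_-$. We get $M_-=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:move}
Let $A\subset V$ be open and contractible, with $e_+|_A=0$ and $e_-|_A=0$. Let $h':A\to(-c,c)$ have $0$ as a regular value and equal $h$ outside a compact subset of $A$. Then there is a sheaf $F'$ on $A\times(-c,c)$ with $\SSi(F')=j^1h'\cup j^1(-h')$ that is isomorphic to $F$ outside a compact set.
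\end{lemma}

\begin{proof}
Over $A$ the triangles (\ref{eq:triangle}) give sections $M_\pm\to\SG_\pm$. By adjunction they correspond to morphisms $(M_\pm)_{\{z\geq\pm h\}}\to F$ that induce isomorphisms on $\mu_{\pm h}$. Complete their sum to a distinguished triangle on $A\times(-c,c)$:
\begin{equation}\label{eq:cone}
C\stackrel{\gamma}{\longrightarrow}(M_+)_{\{z\geq h\}}\oplus(M_-)_{\{z\geq-h\}}\longrightarrow F\longrightarrow C[1].
\end{equation}
The Legendrians $j^1h$ and $j^1(-h)$ are disjoint. So $\mu_h$ vanishes on the second summand and $\mu_{-h}$ vanishes on the first. Hence $\mu_{\pm h}(C)=0$. By (d) and (c), the sheaf $C$ is constant.

The sets $\{z\geq\pm h\}$ are closed and contractible. Therefore each component of $\gamma$ is a constant morphism $\gamma_\pm:C\to M_\pm$, followed by restriction to $\{z\geq\pm h\}$. Use the same morphisms $\gamma_\pm$ to define
$$\gamma':C\longrightarrow(M_+)_{\{z\geq h'\}}\oplus(M_-)_{\{z\geq-h'\}},$$
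and let $F'$ be its cone. Since $M_\pm\neq0$, the singular support of $F'$ is as stated. The sets $\{z\geq\pm h\}$ and $\{z\geq\pm h'\}$ agree outside a compact set. There $\gamma'=\gamma$, and thus $F'\cong F$ by (\ref{eq:cone}).
\end{proof}

\subsection{The construction.}
We now prove Theorem \ref{thm:nonloose}. Let $\bk=\F_\ell$. By Proposition \ref{prop:nosheaf}, it suffices to find a sheaf carried by $U\#L(\bK)$.\\

\noindent{\it Position of the unknot.} Any two contact embeddings of a small ball in $\R^{2n+1}$ are ambient contact isotopic. Hence $U$ is isotopic to a Legendrian $U'$ that agrees with the oriented plane $L$ near the origin. Near the origin, $U'$ meets the $n$--dimensional fibre $\Pi^{-1}(0)$ only at that point. A generic perturbation supported elsewhere removes all other intersections, since $2n<2n+1$. As $U'$ is compact and $\Pi|_L$ is proper, there is a neighborhood $Q$ of $0\in\R^{n+1}$ with
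$$U'\cap\Pi^{-1}(Q)=L\cap\Pi^{-1}(Q).$$
By (a) and (b), $U'$ carries a sheaf $F$. For a small $c>0$ put
$$V=\{0<y<c,\ |x|<2c,\ |w|<c\}.$$
Then $V\times[-c,c]\subset Q$ and $|f|<c$ on $V$, because $f=O(c^{3/2})$ there. We are in the situation of Subsection \ref{ssec:obstruction} with $h=f$.

Extend each disk $K_i$ slightly across $\partial P$ and take a thin open tubular neighborhood $A_i\cong\R^2\times\R^{n-2}$. We choose them disjoint, with
$$K_i=\D^2\times\{0\},\qquad A_i\cap P=\D^2\times\R^{n-2}.$$
Define $L(\bK)$ by a function $g$ such that $g-f$ is compactly supported in the union of the $A_i$. After a dilation $\sigma_s$ we may assume that $A_i\subset V$, that $|g|<c$ on $V$, and that $L_g$ differs from $L$ only in a small chart of $U'$ at the origin. Then $U'\#L(\bK)$ is obtained from $U'$ by replacing $j^1(\pm f)$ with $j^1(\pm g)$ over $V$.\\

\noindent{\it Vanishing of the obstruction.} The closure of $A_i\cap O_+$ in $A_i$ is the complement of the interior of $\D^2\times\R^{n-2}$. This is a collar, so $e_+|_{A_i}=0$ by Lemma \ref{lem:collar}.

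The set $O_-=V\cap\{|x|<\sqrt3\,y\}$ is convex. Thus $\SE_-=W_{O_-}$ for a complex of vector spaces $W$. The restriction $R\Gamma(V;\SE_-)\to R\Gamma(A_i;\SE_-)$ is the tensor product of the identity of $W$ with
\begin{equation}\label{eq:restr}
H^*(V,V\setminus O_-;\bk)\longrightarrow H^*(A_i,A_i\setminus O_-;\bk).
\end{equation}
The map $x/|x|$ is a homotopy equivalence from $V\setminus O_-$ to $\sS^1$, and the pair $(A_i,A_i\setminus O_-)$ is homotopy equivalent to $(K_i,\partial K_i)$. So both sides of (\ref{eq:restr}) are $\bk$, placed in degree $2$, and the map is multiplication by the degree of $K_i$. This is zero in $\F_\ell$. Since $e_-|_{A_i}$ is the restriction of a class defined on $V$, we conclude that $e_-|_{A_i}=0$.\\

\noindent{\it Gluing.} Lemma \ref{lem:move}, with $h'=g$, gives a sheaf $F'$ on the disjoint union of the sets $A_i\times(-c,c)$. It is isomorphic to $F$ outside a compact subset $X$. Objects of the derived category on two open sets that are isomorphic on the overlap can be glued, by the Mayer--Vietoris triangle. Gluing $F'$ to the restriction of $F$ to $\R^{n+1}\setminus X$ produces a sheaf carried by $U'\#L(\bK)$. This proves Theorem \ref{thm:nonloose}.\hfill$\Box$

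\section{Sums and factorizations.}\label{sec:end}

\subsection{Proof of Theorem \ref{main}.}
By (\ref{eq:closure}),
$$\Lambda_{m_1}\#\cdots\#\Lambda_{m_r}\cong U\#L_{m_1}\#\cdots\#L_{m_r}.$$
If $m_i>m_j$, Theorem \ref{thm:slide} allows us to replace $m_i$ with $m_i-m_j$ without changing the isotopy class. This step preserves the greatest common divisor and decreases $m_1+\cdots+m_r$. After finitely many steps all the degrees equal $d$, which proves the first assertion.

If $d=1$, the sum is loose by Theorem \ref{thm:one}. If $d>1$, Proposition \ref{prop:stack} presents it as $U\#L(\bK)$ for a stack of $r$ disks of degree $d$. Theorem \ref{thm:nonloose}, applied to a prime factor of $d$, shows that it is not loose.\hfill$\Box$

\subsection{Patterns of looseness.}
A loose sum stays loose when further summands are added. There is no other constraint on which partial sums of a finite family are loose.

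\begin{corollary}
Let $n\geq5$, and let $\mathcal{S}$ be a family of non--empty subsets of $\{1,\ldots,r\}$ that is closed under passing to non--empty subsets. There are Legendrian spheres $\Sigma_1,\ldots,\Sigma_r\subset\R^{2n+1}$ such that, for every non--empty $J\subset\{1,\ldots,r\}$, the sum of the $\Sigma_i$ with $i\in J$ is non--loose if and only if $J\in\mathcal{S}$.
\end{corollary}

\begin{proof}
Assign distinct primes $\ell_T$ to the sets $T\in\mathcal{S}$. Let $m_i$ be the product of the $\ell_T$ with $i\in T$, and set $\Sigma_i=\Lambda_{m_i}$. The integers $m_i$, $i\in J$, have a common prime factor if and only if $J$ is contained in some $T\in\mathcal{S}$, that is, if and only if $J\in\mathcal{S}$.
\end{proof}

\subsection{Non--uniqueness.}
Call a closed connected oriented Legendrian $\Lambda$ \emph{invertible} if $\Lambda\#\Lambda'\cong U$ for some $\Lambda'$. Call it \emph{prime} if it is neither invertible nor a sum of two non--invertible Legendrians.

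\begin{corollary}
Let $n\geq5$. The sphere $\Lambda=\Lambda_2\#\Lambda_2\subset\R^{2n+1}$ is non--loose, and $\Lambda\cong\Lambda_{2\ell}\#\Lambda_2$ for every odd prime $\ell$. None of these spheres $\Lambda_{2\ell}$ is a summand of another. Consequently:
\begin{itemize}
\item[a.] Cancellation fails, even when the summands and the sum are all non--loose.
\item[b.] It is false that every non--loose Legendrian is a finite sum of primes, uniquely up to order and invertible summands.
\end{itemize}
\end{corollary}

\begin{proof}
The first sentence follows from Theorem \ref{main}. Suppose that $\Lambda_{2\ell}\cong\Lambda'\#\Lambda_{2\ell'}$ for distinct odd primes $\ell,\ell'$. Adding $\Lambda_\ell$ to both sides makes the left side non--loose and the right side loose, which is absurd. In particular the spheres $\Lambda_{2\ell}$ are pairwise non--isotopic, and this proves a.

Every summand of $\Lambda$ is non--loose. If non--loose Legendrians had unique finite factorizations, the prime factors of each summand would form a subcollection of those of $\Lambda$. Then $\Lambda$ would have only finitely many summands up to invertible ones. Two of the spheres $\Lambda_{2\ell}$ would differ by an invertible summand, which we have excluded. This proves b.
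\end{proof}

\end{document}
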